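\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\K}{\mathcal K}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\title{Semi-invertible extensions and $E$-theory:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Manuilov and Thomsen which identifies
$E$-theory with homotopy classes of semi-invertible $C^*$-extensions. The main
step shows that an extension of a suspension whose Connes--Higson class
vanishes becomes asymptotically split when the zero extension is added to it.
The splitting is obtained from Bott periodicity and one asymptotic
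homomorphism, defined on the mapping cylinder of the quotient map.
\end{abstract}

\section{Introduction}

To an extension of $A$ by $B$ the Connes--Higson construction, \cite{CH},
assigns an asymptotic homomorphism from the suspension $SA$ to $B$. Manuilov
and Thomsen showed in \cite{MT1} that $E$-theory can be recovered from
extensions in this way. For separable $A$ and $B$, with $B$ stable, every
class in $[[S^2A,B]]$ comes from a semi-invertible extension of $SA$, and an
explicit map $E$, which goes back to \cite{MM}, identifies $[[SA,B]]$ with the
homotopy classes of semi-invertible extensions of $S^2A$ by $B$.

The hard part is the injectivity of the Connes--Higson map $CH$. In \cite{MT1}
it is proved by computing $E\circ CH$, which takes a chain of matrix
identities involving the Bott projection of the torus. In \cite{MT2} the same
authors proved more: all extensions of $SA$ are semi-invertible, and $CH$ is
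bijective already on their stable equivalence classes. That proof uses
Voiculescu's tri-diagonal projections to turn asymptotic homomorphisms into
the corona algebra into extensions. The method was carried further in
\cite{MT4}, and other ways back from asymptotic homomorphisms to extensions
are studied in \cite{MT3} and \cite{Ma}.

The proof given here never reconstructs an extension from its Connes--Higson
class. Let $0\to B\to X\stackrel{p}{\to}SA\to0$ be an extension whose class
vanishes. We observe that

\begin{enumerate}
\item[1)] a null-homotopy of the class gives a right inverse of $Sp$ up to
asymptotic homotopy, and Bott periodicity turns this into one for $p$, after
stabilization;
\item[2)] an asymptotic homomorphism which lifts a $*$-homomorphism up to
homotopy can be replaced by one which lifts it exactly.
\end{enumerate}

\noindent So the extension is asymptotically split after addition of $0$. This
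gives injectivity and semi-invertibility at once. What is left is to compute
$CH\circ E$, and by naturality this reduces to the Toeplitz extension. We
obtain the theorem of \cite{MT1} together with the improvements from \cite{MT2}
just mentioned. The equivariant and $\sigma$-unital cases, also covered by
\cite{MT2}, are not considered.

It is the proof, not the theorem, that is offered as new, and its ingredients
have precedents. Step 1) combines the standard argument for exactness of
$E$-theory, \cite{CH,GHT}, with the desuspension of Dadarlat and Loring,
\cite{DL}. Step 2) is a homotopy lifting property. The closest earlier work is
that of Shulman, \cite{Sh}, who proves such properties with mapping cylinders
and quasicentral approximate units when the end known to lift is a genuine
$*$-homomorphism. Related results are in \cite{MT2,MT4} and \cite{CS}. We need
the case where that end is only asymptotic, and prove it directly. From
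$E$-theory we quote only the composition product, the formal properties of
$CH$ and Bott periodicity, all of which are also used in \cite{MT1}.

\section{The maps $CH$ and $E$}

Throughout, $A,B,D,X,Y$ are separable $C^*$-algebras and $B$ is stable. We
write $\K$ for the compact operators, $S=C_0(0,1)=C_0(\mathbb T\setminus\{1\})$
and $SD=S\otimes D$, and we identify $M_2(B)$ and $\K\otimes B$ with $B$ in the
usual way.

An asymptotic homomorphism $\varphi:D\to X$ is a family of maps $\varphi_t$,
$t\in[1,\infty)$, pointwise continuous in $t$, which satisfies the identities
of a $*$-homomorphism in the limit $t\to\infty$. Then
$\limsup_t\|\varphi_t(a)\|\le\|a\|$, so $\varphi$ defines a $*$-homomorphism
into $C_b([1,\infty),X)/C_0([1,\infty),X)$. Two asymptotic homomorphisms are
\emph{equivalent} if they define the same one. By the Bartle--Graves theorem, a
surjection of $C^*$-algebras has a continuous section sending $0$ to $0$. Hence
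$\varphi$ is equivalent to an \emph{equicontinuous} asymptotic homomorphism,
that is, one given by a continuous map $D\to C_b([1,\infty),X)$. A homotopy is
an asymptotic homomorphism into $C([0,1],X)$, and $[[D,X]]$ is the set of
homotopy classes.

An extension of $D$ by $B$ is identified with its Busby invariant
$\psi:D\to Q(B)=M(B)/B$. It is \emph{asymptotically split} if some asymptotic
homomorphism $\pi:D\to M(B)$ lifts $\psi$ for every $t$, and
\emph{semi-invertible} if $\psi\oplus\psi'$ is asymptotically split for some
$\psi'$. We call $\psi_1$ and $\psi_2$ \emph{stably equivalent} if
$\psi_1\oplus\lambda_1$ and $\psi_2\oplus\lambda_2$ are conjugate by a unitary
of $M(B)$ for some asymptotically split $\lambda_1,\lambda_2$. A
\emph{homotopy} between extensions is an extension by $C([0,1],B)$ which has
them as its two ends. Following \cite{MT1}, $\Ext^{-1/2}(D,B)$ denotes the
semi-invertible extensions modulo stable equivalence, and $\Ext^{-1/2}(D,B)_h$
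denotes the semi-invertible extensions modulo semi-invertible homotopies. We
include the proof of the following standard fact.

\begin{lemma}\label{stable}
Stably equivalent extensions are homotopic.
\end{lemma}

\begin{pf}
Since $B$ is stable, any isometry in $M(B)$ is joined to $1$ by a strictly
continuous path of isometries. There is also a strictly continuous path of
isometries $V_s$, $0<s\le1$, with $V_1=1$ and $V_sV_s^*\to0$ strictly as
$s\to0$. For both facts see \cite[\S1.3]{JT}. By the first, $\psi$ is homotopic
to $\psi\oplus0$ and to its unitary conjugates. If $\pi$ is an asymptotic
splitting of $\lambda$, then $s\mapsto V_s\pi_{1/s}(a)V_s^*$, with value $0$ at
$s=0$, is a multiplier of $C([0,1],B)$. As a function of $a$ it is a
$*$-homomorphism modulo $C([0,1],B)$, because the defects of $\pi_t$ lie in
$B$, are continuous in $t$ and tend to $0$. So $\lambda$ is homotopic to $0$.
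\end{pf}

We shall use three facts from \cite{CH}; see also \cite[\S25]{Bl}, \cite{GHT}
and \cite{DL}.

\medskip

(F1) \emph{Products.} Homotopy classes of asymptotic homomorphisms between
separable $C^*$-algebras form a category. The product is compatible with
maximal tensor products, and is ordinary composition when one factor is a
$*$-homomorphism. The product of equicontinuous $\zeta:D\to Y$ and
$\gamma:Y\to X$ is represented by an asymptotic homomorphism $\pi$ such that
$$
\pi_t(a)-\gamma_{r(t)}(\zeta_t(a))\to0
$$
for a suitable reparametrization $r$ and all $a$ in a dense subalgebra of $D$.
We compute in the stabilized category, where the morphisms from $D$ to $X$ are
$[[D,\K\otimes X]]$ and the identity $1_D$ is $a\mapsto e_{11}\otimes a$. The
morphisms from $D$ to $B$ are then $[[D,B]]$. They form a group under direct
sum when $D$ is a suspension, and products respect sums.

\medskip

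(F2) \emph{The Connes--Higson construction.} Let
$0\to I\to X\stackrel{p}{\to}Y\to0$ be exact. There is a continuous approximate
unit $0\le u_t\le1$ of $I$ which asymptotically commutes with $X$, and an
asymptotic homomorphism $CH:SY\to I$ determined up to equivalence by
$$
CH_t(h\otimes p(x))-h(u_t)x\to0,\qquad h\in S,\ x\in X .
$$
For an extension $\psi$ of $D$ by $B$, the class $CH(\psi)\in[[SD,B]]$ does not
depend on $u_t$. It is additive and homotopy invariant in $\psi$, and
$CH(\psi\circ g)=CH(\psi)\circ Sg$ for $*$-homomorphisms $g$.

\medskip

(F3) \emph{Bott periodicity.} On $l_2(\mathbb Z)$ put $T=\sum_je_{j,j+1}$ and
$P=\sum_{i\ge1}e_{ii}$. Underlining denotes passage to the corona algebra. Let
$\tau(f)=\underline{f(T)P}$, $f\in S$, be the Toeplitz extension, and put
$$
\beta=CH(\tau)\in[[S^2,\K]],\qquad
\beta_D=\beta\otimes\id_D\in[[S^2D,\K\otimes D]].
$$
If $D$ is a suspension, then $\beta_D$ is invertible in the stabilized
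category, and its inverse is represented by a $*$-homomorphism
$\mu:D\to M_2(S^2D)$. (For $D=S$ this is Bott periodicity in $E$-theory, with
$\mu$ given by a unitary generating $K_1(S^3)$. For $D=SA$, tensor with
$\id_A$.)

\medskip

For every morphism $\varphi$ from $D$ to $X$ we have
\begin{equation}\label{nat}
\beta_X\circ S^2\varphi=\varphi\circ\beta_D ,
\end{equation}
since both sides equal $\beta\otimes\varphi$. Also, the extension
$\tau_B(f\otimes b)=\underline{f(T)P\otimes b}$ satisfies $CH(\tau_B)=\beta_B$.
To see this, use in (F2) the tensor product of an approximate unit for $\tau$
with one of $B$.

\medskip

Next we recall the map $E$. Let $\varphi:D\to B$ be an asymptotic homomorphism.
Since $D$ is separable, it has a \emph{discretization}: a sequence
$1\le t_1\le t_2\le\cdots$, tending to $\infty$, such that
\begin{equation}\label{disc}
\lim_{i\to\infty}\ \sup_{t_i\le t\le t_{i+1}}
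\|\varphi_t(a)-\varphi_{t_i}(a)\|=0,\qquad a\in D .
\end{equation}
Put $\Phi(a)=\sum_{i\ge1}\varphi_{t_i}(a)e_{ii}\in M(\K\otimes B)$. Modulo
$\K\otimes B$, the map $\Phi$ is a $*$-homomorphism commuting with $T$. So
$$
E(\varphi)(f\otimes a)=\underline{f(T)\Phi(a)},\qquad f\in S,\ a\in D,
$$
defines an extension of $SD$ by $B$. We do not assume that it is
semi-invertible, or that its class depends only on the class of $\varphi$. Both
facts are part of the theorem.

\begin{thm}\label{main}
Let $A$ and $B$ be separable $C^*$-algebras with $B$ stable. Then all
extensions of $SA$ by $B$ are semi-invertible, and
$\Ext^{-1/2}(SA,B)=\Ext^{-1/2}(SA,B)_h$. Moreover,

\medskip
{\rm a)} $CH:\Ext^{-1/2}(SA,B)\to[[S^2A,B]]$ is an isomorphism, in particular
surjective;

\medskip
{\rm b)} $E:[[SA,B]]\to\Ext^{-1/2}(S^2A,B)_h$ is well defined and is an
isomorphism.
\end{thm}

We start with the composition $CH\circ E$. The formula is that of
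\cite[Lemma 2.3]{MT1}. We derive it by passing to the deformation algebra of
$\varphi$, on which $\varphi$ becomes homotopic to a $*$-homomorphism.

\begin{lemma}\label{CHE}
For every asymptotic homomorphism $\varphi:D\to B$ and every discretization,
$CH(E(\varphi))=\varphi\circ\beta_D$ in $[[S^2D,B]]$.
\end{lemma}

\begin{pf}
Consider the separable $C^*$-algebra
$$
G=\{(x,a)\in C_b([1,\infty),B)\oplus D:\ x(t)-\varphi_t(a)\to0\}
$$
and the $*$-homomorphisms $g(x,a)=a$ and $e(x,a)=x(1)$. The formula
$\nu_t(a)=(r\mapsto\varphi_{\max(r,t)}(a),\ a)$ defines an asymptotic
homomorphism $\nu:D\to G$ with $g\circ\nu=\id_D$ and $e\circ\nu=\varphi$.

Let $J$ be the compact interval $[1,\infty]$. For $(x,a)\in G$ define
$x_i\in C(J,B)$ by $x_i(r)=x(\min(r,t_i))$. Then
$\Theta(x,a)=\sum_{i\ge1}x_ie_{ii}$ is a $*$-homomorphism from $G$ to
$M(\K\otimes C(J,B))$. By (\ref{disc}),
$$
\|x_{i+1}-x_i\|\le\sup_{t_i\le t\le t_{i+1}}\|x(t)-x(t_i)\|\to0,
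$$
so $\Theta$ commutes with $T$ modulo $\K\otimes C(J,B)$. Therefore
$f\otimes y\mapsto\underline{f(T)\Theta(y)}$ is a homotopy of extensions of
$SG$. Its end at $r=\infty$ is $E(\varphi)\circ Sg$, and its end at $r=1$ is
$\tau_B\circ Se$. By (F2),
$$
CH(E(\varphi))\circ S^2g=\beta_B\circ S^2e .
$$
Composing on the right with $S^2\nu$ gives
$CH(E(\varphi))=\beta_B\circ S^2\varphi$. Now apply (\ref{nat}).
\end{pf}

Surjectivity follows as in \cite{MT1}.

\begin{cor}\label{onto}
If $D$ is a suspension, every element of $[[SD,B]]$ is $CH(\psi)$ for some
extension $\psi$ of $D$ by $B$.
\end{cor}

\begin{pf}
For $\varphi:SD\to B$, the extension
$\psi=(\id_{M_2}\otimes E(\varphi))\circ\mu$ of $D$ has
$CH(\psi)=\varphi\circ\beta_{SD}\circ S\mu$, by Lemma \ref{CHE} and (F2). By
(F3), $\beta_{SD}\circ S\mu$ is invertible, so every class occurs.
\end{pf}

\section{Proof of Theorem \ref{main}}

The rest of the theorem will be deduced from the following statement.

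\begin{prop}\label{split}
Let $D$ be a suspension and $\psi$ an extension of $D$ by $B$ with
$CH(\psi)=0$. Then $\psi\oplus0$ is asymptotically split.
\end{prop}

We need two lemmas. In both, $p:X\to Y$ is a surjective $*$-homomorphism with
kernel $I$, and
$$
Z=\{(f,x)\in C([0,1],Y)\oplus X:\ f(1)=p(x)\}
$$
is its mapping cylinder. The first lemma extends the Connes--Higson
construction from $SY$ to $Z$.

\begin{lemma}\label{cyl}
There is an equicontinuous asymptotic homomorphism $\gamma:Z\to X$, with
$\gamma_t(0)=0$, such that
\begin{equation}\label{gamma}
p(\gamma_t(f,x))=f(0)\qquad\mbox{for all $t$ and all $(f,x)\in Z$,}
\end{equation}
and such that $f\mapsto\gamma_t(f,0)$, $f\in SY$, is the asymptotic
homomorphism $CH:SY\to I$.
\end{lemma}

\begin{pf}
Let $\mathcal C$ be the $C^*$-algebra of those $y\in C_b([1,\infty),X)$ for
which $p\circ y$ is constant, and let $\mathcal C_0=C_0([1,\infty),I)$. The
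approximate unit $u=(u_t)$ of (F2) lies in $\mathcal C$ and commutes modulo
$\mathcal C_0$ with the constant functions. So $h\otimes x\mapsto h(u)x$
defines a $*$-homomorphism $C[0,1]\otimes X\to\mathcal C/\mathcal C_0$. It
vanishes on $C_0[0,1)\otimes I$, because $h(u_t)b\to h(1)b$ for $b\in I$. This
ideal is the kernel of the surjection
$$
C([0,1],X)\to Z,\qquad F\mapsto(p\circ F,F(1)).
$$
We thus get a $*$-homomorphism $Z\to\mathcal C/\mathcal C_0$. Let $\gamma$ be
its composition with a continuous section
$\mathcal C/\mathcal C_0\to\mathcal C$ sending $0$ to $0$.

Both sides of (\ref{gamma}) are $*$-homomorphisms $Z\to Y$, and they agree on
the image of $h\otimes x$ since $p(h(u_t)x)=h(0)p(x)$. This proves
(\ref{gamma}). For $h\in S$ the image of $h\otimes x$ in $Z$ is
$(h\otimes p(x),0)$, which gives the last assertion.
\end{pf}

\begin{lemma}\label{lift}
Let $j:D\to Y$ be a $*$-homomorphism and $\sigma:D\to X$ an asymptotic
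homomorphism such that $p\circ\sigma$ is homotopic to $j$. Then there is an
asymptotic homomorphism $\pi:D\to X$ with $p\circ\pi_t=j$ for all $t$.
\end{lemma}

\begin{pf}
Let $H$ be a homotopy with $H_t(a)(0)=j(a)$ and $H_t(a)(1)=p(\sigma_t(a))$.
Then $(H,\sigma)$ is an asymptotic homomorphism $D\to Z$. Choose an equivalent
equicontinuous one, $\zeta$, and let $\pi'$ represent the product of $\zeta$
and $\gamma$ as in (F1). By (\ref{gamma}), $p(\gamma_{r(t)}(\zeta_t(a)))\to j(a)$
for all $a$. Hence $p(\pi'_t(a))\to j(a)$ on a dense subset of $D$, and
therefore on all of $D$. With $c$ a continuous section of $p$ such that
$c(0)=0$, put
$$
\pi_t(a)=\pi'_t(a)+c\bigl(j(a)-p(\pi'_t(a))\bigr).
$$
Then $\pi$ is equivalent to $\pi'$ and $p\circ\pi_t=j$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{split}]
Let $0\to B\to X\stackrel{p}{\to}D\to0$ be the exact sequence of $\psi$, and
take $\gamma$ from Lemma \ref{cyl}. For $f\in SD$ and $s\in[0,1]$ put
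$f_s(v)=f(s+(1-s)v)$, $v\in[0,1]$. Then $(f_s,0)\in Z$, and we set
$$
\rho_t(f)(s)=\gamma_t(f_s,0),\qquad 0\le s\le1 .
$$
This is an asymptotic homomorphism $SD\to C([0,1],X)$, since $\gamma$ is
equicontinuous and $s\mapsto f_s$ is continuous on a compact interval. It
vanishes at $s=1$, and $p(\rho_t(f)(s))=f(s)$ by (\ref{gamma}). At $s=0$ it
takes values in $B$ and represents $CH(\psi)=0$. We can therefore continue it
over $-1\le s\le0$ by a null-homotopy in $B$. The result is an asymptotic
homomorphism
$$
\rho:SD\to C_0((-1,1),X)\cong SX .
$$
The composition $Sp\circ\rho$ is extension by zero from $(0,1)$ to $(-1,1)$, so
it is homotopic to the identity of $SD$.

Now put $\sigma=\beta_X\circ S\rho\circ\mu\in[[D,\K\otimes X]]$. By (\ref{nat})
and (F3),
$$
p\circ\sigma=\beta_D\circ S(Sp\circ\rho)\circ\mu=\beta_D\circ\mu=1_D
$$
in the stabilized category. In other words, $(\id_\K\otimes p)\circ\sigma$ is
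homotopic to $a\mapsto e_{11}\otimes a$. Lemma \ref{lift}, applied to
$\id_\K\otimes p$, gives an asymptotic homomorphism $\pi:D\to\K\otimes X$ with
$(\id_\K\otimes p)(\pi_t(a))=e_{11}\otimes a$ for all $t$ and $a$. Composing
$\pi$ with the canonical map $\K\otimes X\to M(\K\otimes B)$, we obtain an
asymptotic splitting of $e_{11}\otimes\psi$. Since $B$ is stable, this
extension is unitarily equivalent to $\psi\oplus0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\psi$ be an extension of $SA$ by $B$. By Corollary \ref{onto} there is an
extension $\psi'$ with $CH(\psi')=-CH(\psi)$, and by Proposition \ref{split}
the sum $\psi\oplus\psi'\oplus0$ is asymptotically split. So $\psi$ is
semi-invertible. The same argument applies with $C([0,1],B)$ in place of $B$,
so every homotopy of extensions of $SA$ is semi-invertible too.

Suppose that $CH(\psi_1)=CH(\psi_2)$. Then one $\psi'$ serves for both, and the
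extensions $\lambda_i=\psi_i\oplus\psi'\oplus0$ are asymptotically split. Since
$\psi_1\oplus\lambda_2$ is unitarily equivalent to $\psi_2\oplus\lambda_1$, the
extensions $\psi_1$ and $\psi_2$ are stably equivalent. In turn, stable
equivalence implies homotopy by Lemma \ref{stable}, and homotopy implies
equality of the Connes--Higson classes. The three relations therefore coincide.
Thus $\Ext^{-1/2}(SA,B)=\Ext^{-1/2}(SA,B)_h$, and the additive map $CH$ is
injective on this set. It is surjective by Corollary \ref{onto}, which
proves a).

For b), apply what has been proved to $SA$ in place of $A$. Every $E(\varphi)$
is semi-invertible, and $CH:\Ext^{-1/2}(S^2A,B)_h\to[[S^3A,B]]$ is an
isomorphism. By Lemma \ref{CHE},
$$
[E(\varphi)]=CH^{-1}(\varphi\circ\beta_{SA})
$$
for every asymptotic homomorphism $\varphi:SA\to B$ and every discretization.
So $E$ is well defined on $[[SA,B]]$. Since $\beta_{SA}$ is invertible, $E$ is
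an isomorphism.
\end{pf}

\end{document}
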